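\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\law}{\overset{\mathrm{law}}{=}}

\title{A two-colour proof of the switching identity for cable-graph loop soups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Werner's switching identity, which describes a critical cable-graph loop-soup conditioned to connect two points by means of an odd number of independent Brownian excursions. We start from a free field with opposite signs at the two points, which cannot connect them, and add to its square a Poisson process of excursions coloured red or blue at random. The identity then follows because a non-empty finite set has as many odd subsets as even ones. The proof needs neither the reflection principle for the free field, nor the two-point formula, nor the parity lemma, and the switch is explicit: one excursion changes colour.
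\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Quick overview}
Werner \cite{W} discovered that conditioning two points $x$ and $y$ to lie in the same cluster of a critical loop-soup has a very simple effect on the occupation field. The conditioned field is a sum of independent pieces, one of which consists of an odd number of excursions joining $x$ and $y$. This has become a standard tool in the study of these clusters (see for instance \cite{CD}).

Our proof goes as follows. A free field with values $a>0$ at $x$ and $-b<0$ at $y$ vanishes somewhere on every path from $x$ to $y$. Add to its square a Poisson process of blue excursions joining the two points, and then an independent copy made of red excursions. After the first addition, one has the sum of all the other pieces in Werner's description. After the second, one has the square of the field with values $a$ and $+b$. In this final picture, $x$ and $y$ are connected exactly when something has been added. In that case the parity of the number of red excursions is a fair coin, independent of the picture. Conditioning on a connection and conditioning this number to be odd therefore give the same law.

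\subsection*{Background}
Let $G$ be a connected, locally finite cable-graph, finite or infinite. It may have boundary points, at which Brownian motion is killed and which we do not count as points of $G$. We suppose that its Green's function is finite; Remark~\ref{general} removes this assumption. We fix distinct points $x,y\in G$, declare them to be vertices, and put $D=G\setminus\{x,y\}$.

Under $P_z$, Brownian motion starts at $z\in D$ and is stopped when it leaves $D$. We write $L_t(z)$ for the local time of a path at $z$, and $L(z)$ for its terminal value. For $u,z\in D$ and $j\in\{x,y\}$, let
\[
g(u,z)=E_u[L(z)],\qquad \phi_j(z)=P_z[\text{the path ends at } j].
\]
We will use the following standard facts.

\begin{itemize}
\item (Gaussian free field). The GFF $\Gamma$ is the continuous centered Gaussian field whose covariance is the Green's function of $G$. Given $\Gamma(x)=s$ and $\Gamma(y)=t$, it has the law of $\Gamma_0+s\phi_x+t\phi_y$, where $\Gamma_0$ is the GFF in $D$, with covariance $g$.

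\item (Loop-soup). We call $\ell=2L$ the occupation field of a path. Occupation fields of collections of paths are obtained by summation. They are taken in their continuous versions, and fields on $D$ are extended to $x$ and $y$ by continuity. By Le Jan's isomorphism (\cite{LJ}, and \cite[Section~2]{L1} for cable-graphs), the occupation field $\Lambda$ of the critical loop-soup in $G$ has the law of $\Gamma^2$, and that of the critical loop-soup in $D$ has the law of $\Gamma_0^2$. The clusters of loops are the connected components of $\{\Lambda>0\}$ \cite[Lemma~2.3]{L1}. So the event $x\leftrightarrow y$ that $x$ and $y$ are in the same cluster is $\{\Lambda\in\cC\}$, where $\cC$ is the (open) set of continuous functions that are positive along some path from $x$ to $y$.

\item (Excursions). For $i,j\in\{x,y\}$, let $n_i$ be It\^o's measure on excursions away from $i$, per unit of $L(i)$, each excursion being stopped when it leaves $D$. Let $n_{ij}$ be its restriction to the paths that end at $j$. Forgetting orientations, we put
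\[
\nu_{x,x}=\tfrac12 n_{xx},\qquad \nu_{y,y}=\tfrac12 n_{yy},\qquad \nu_{x,y}=\tfrac12(n_{xy}+n_{yx}).
\]
The measure $\nu_{x,y}$ is finite and non-zero. By \eqref{markov} and \eqref{mean} below, the integrals of $\ell$ under these three measures are $\phi_x^2$, $\phi_y^2$ and $2\phi_x\phi_y$, which is the normalization in \cite[Section~3.1]{W}.

\item (Positivity of local times). Almost every excursion has positive local time at each vertex of $D$ that it visits, and at all interior points of each edge that it crosses. The first statement holds because the local time at a point starts to grow as soon as the point is hit. The second holds because one-dimensional Brownian local time is positive throughout the interior of the range, by the Ray--Knight theorem \cite[Chapter~XI]{RY}.
\end{itemize}

\subsection*{The switching property}
Here is the main theorem of \cite{W} (Theorem~2 there).

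\begin{theorem}[Werner's switching property]\label{main}
Let $a,b>0$. Conditionally on $x\leftrightarrow y$, $\Lambda(x)=a^2$ and $\Lambda(y)=b^2$, the field $\Lambda$ is distributed as the total occupation field of four independent inputs:
\begin{itemize}
\item a critical loop-soup in $G\setminus\{x,y\}$;
\item a Poisson process of excursions with intensity $a^2\nu_{x,x}$;
\item a Poisson process of excursions with intensity $b^2\nu_{y,y}$;
\item a Poisson process of excursions with intensity $ab\,\nu_{x,y}$, conditioned to contain an odd number of excursions.
\end{itemize}
\end{theorem}

A few comments will place our argument among the earlier ones.

\begin{enumerate}
\item The proofs known to us are the three in \cite{W}. The first combines Dynkin's isomorphism, the reflection principle (the signs of the clusters of $\Gamma$ can be resampled independently) and a parity lemma obtained from discrete loop-soups. The second and shortest, which is close to computations in \cite{LQW}, starts from the Laplace transforms of $(\Gamma_0+a\phi_x\pm b\phi_y)^2$. It then expresses the relative weight of the two signs in terms of the mass of $\nu_{x,y}$, uses the reflection principle to cancel the disconnected configurations, and recognizes the transform of an odd Poisson process in what remains. The third passes from the case of one edge, which goes back to Pitman and Yor \cite{PY}, to general graphs through random even subgraphs. Werner also mentions versions communicated to him by Le Jan and by Heeney, which we have not seen.

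\item We keep only the starting point of the second proof, and we prove it from scratch. All the later steps are replaced by the intermediate value theorem and a coin toss. We never resample a sign, we never need the weights of the two signs or the value of the mass of $\nu_{x,y}$, and we compute no Laplace transform involving a connection or a parity.

\item Several ingredients are borrowed. The second identity in Lemma~\ref{sprinkling} is the usual isomorphism theorem with positive boundary values (see \cite[Proposition~2.4]{ALS}). The first is a probabilistic reading of a formula in \cite[Section~3.1]{W}. It is the analogue for excursions of an identity of Kassel and L\'evy \cite{KL}, in which loops of negative weight are moved to the side of the free field. Lupu \cite{L2} used that identity, and the fact that continuity forces a gauge-twisted GFF to vanish on certain cycles, to identify the twisted field with a conditioned one; see \cite{AL} for versions with boundary excursions. Exchanging two colours is the idea behind the switching lemma for random currents \cite{GHS}. Our contribution is the observation that, once put together, these ideas give Theorem~\ref{main} directly. In \cite{LuW}, switching is used to prove a doubling of intensity; here a doubled intensity is used to prove switching.
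\end{enumerate}

Section~\ref{proof} contains the whole proof. Section~\ref{consequences} records what else the construction gives.

\section{Proof of the switching property}\label{proof}

Fix $a,b>0$. Let $X$ be the total occupation field of the first three inputs in Theorem~\ref{main}, and let
\[
U_+=\Gamma_0+a\phi_x+b\phi_y,\qquad U_-=\Gamma_0+a\phi_x-b\phi_y .
\]

\begin{lemma}[The sprinkling lemma]\label{sprinkling}
Let $T$ be the occupation field of an unconditioned Poisson process with intensity $ab\,\nu_{x,y}$, independent of $U_-$ and $X$. Then
\[
U_-^2+T\law X\qquad\text{and}\qquad X+T\law U_+^2 .
\]
\end{lemma}

The lemma involves neither connections nor parities. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main} using Lemma~\ref{sprinkling}]
The field $U_-$ is continuous and has opposite signs at $x$ and $y$, so that $U_-^2\notin\cC$. Given $\Lambda(x)=a^2$ and $\Lambda(y)=b^2$, the law of $\Lambda$ is a mixture of the laws of $U_+^2$ and $U_-^2$, according to whether $\Gamma(x)$ and $\Gamma(y)$ have the same sign. The law that we have to identify is therefore that of $U_+^2$ conditioned to be in $\cC$.

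Let $\cB$ (blue) and $\cR$ (red) be Poisson processes with intensity $ab\,\nu_{x,y}$, independent of each other and of $U_-$. Denote their occupation fields by $T_\cB$ and $T_\cR$, and put
\[
Y=(U_-^2+T_\cB)+T_\cR .
\]
By the lemma, $U_-^2+T_\cB$ has the law of $X$, and $Y$ has the law of $U_+^2$.

If $\cB\cup\cR$ is empty, then $Y=U_-^2\notin\cC$. Otherwise, any of its excursions crosses a chain of edges leading from $x$ to $y$, and has positive local time along this chain, except at $x$ and $y$, where $U_-^2>0$. Hence, almost surely,
\begin{equation}\label{nonempty}
Y\in\cC\quad\Longleftrightarrow\quad \cB\cup\cR\neq\emptyset .
\end{equation}

Now condition on $U_-$ and on the finite set $\cB\cup\cR$, without its colours. This determines $Y$. Since the two colours have the same intensity, $\cR$ is then a uniformly chosen subset of $\cB\cup\cR$. Exactly half of the subsets of a non-empty finite set have odd size, so \eqref{nonempty} gives
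\[
P\big[\,|\cR|\text{ is odd}\;\big|\;Y\,\big]=\tfrac12\,1_{\{Y\in\cC\}} .
\]
Thus $Y$ has the same law given $\{Y\in\cC\}$ as given $\{|\cR|\text{ is odd}\}$. Under the latter conditioning, $\cR$ is the fourth input of the theorem, and $U_-^2+T_\cB$ is still a copy of $X$ independent of $\cR$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sprinkling}]
Fix a finite set $V\subset D$ and positive numbers $(k_z)_{z\in V}$. We view functions as column vectors indexed by $V$ and $g$ as a $V\times V$ matrix, and we let $K=\mathrm{diag}(k_z)$. For a random field $M$ and for a path respectively, put
\[
\cE(M)=E\Big[\exp\Big(-\frac12\sum_{z\in V}k_zM(z)\Big)\Big],\qquad W=\exp\Big(-\sum_{z\in V}k_zL(z)\Big).
\]
For the occupation field of a Poisson process of paths with intensity $\nu$, the value of $\cE$ is $\exp(-\nu[1-W])$.

\smallskip
\emph{The field.} Let $Z$ be a centered Gaussian vector with covariance $K^{-1}$, independent of $\Gamma_0$. As a function of $\Phi\in\mathbb R^V$, the quantity $\cE((\Gamma_0+\Phi)^2)$ is proportional to the density of $Z-\Gamma_0$ at $\Phi$. This vector has covariance $K^{-1}+g$, so that
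\begin{equation}\label{gauss}
\cE\big((\Gamma_0+\Phi)^2\big)=\cE(\Gamma_0^2)\,\exp\Big(-\frac12\,\Phi^{\top}(K^{-1}+g)^{-1}\Phi\Big).
\end{equation}

\smallskip
\emph{The excursions.} We use the usual Feynman--Kac argument. Let $\mu$ be one of the measures $P_u$ or $n_i$, and let $\theta_t$ be the time-shift. For $z\in D$ and any functional $F\ge0$, the Markov property gives
\begin{equation}\label{markov}
\mu\Big[\int F\circ\theta_t\;dL_t(z)\Big]=\mu[L(z)]\;E_z[F].
\end{equation}
Here $\mu[L(z)]=g(u,z)$ when $\mu=P_u$, while
\begin{equation}\label{mean}
n_i[L(z)]=\phi_i(z).
\end{equation}
To check \eqref{mean}, say for $i=x$, let $g'$ be the Green's function of $G\setminus\{y\}$. Summing over the excursions from $x$ gives $g'(x,z)=g'(x,x)\,n_x[L(z)]$, stopping at $x$ gives $g'(z,x)=\phi_x(z)\,g'(x,x)$, and $g'$ is symmetric.

Along a path, the fundamental theorem of calculus shows that
\[
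1-W=\sum_{z\in V}k_z\int W\circ\theta_t\;dL_t(z).
\]
Multiply by the indicator that the path ends at $j$, and integrate using \eqref{markov}, first under $P_u$ for $u\in V$ and then under $n_i$. With $h_j(z)=E_z[W;\text{ the path ends at }j]$, we get
\[
\phi_j-h_j=gKh_j\qquad\text{and}\qquad n_{ij}[1-W]=\phi_i^{\top}Kh_j .
\]
The first equation says that $\phi_j=(K^{-1}+g)Kh_j$, so the second becomes
\begin{equation}\label{exc}
n_{ij}[1-W]=\phi_i^{\top}(K^{-1}+g)^{-1}\phi_j .
\end{equation}

\smallskip
\emph{Conclusion.} Take $\Phi=a\phi_x\pm b\phi_y$ in \eqref{gauss} and expand using \eqref{exc}:
\[
\cE(U_\pm^2)=\cE(\Gamma_0^2)\,\exp\Big(-\big(a^2\nu_{x,x}+b^2\nu_{y,y}\pm ab\,\nu_{x,y}\big)[1-W]\Big)=\cE(X)\,\cE(T)^{\pm1}.
\]
Therefore $\cE(U_-^2+T)=\cE(X)$ and $\cE(X+T)=\cE(U_+^2)$. As $V$ and $(k_z)$ vary, these Laplace transforms determine the laws of the continuous non-negative fields.
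\end{proof}

\begin{remark}\label{general}
The finiteness of the Green's function of $G$ was used only to define the unconditioned field; those of $D$, $G\setminus\{x\}$ and $G\setminus\{y\}$ are always finite. On a recurrent graph, \cite{W} defines $\Lambda$ given $\Lambda(x)=a^2$ as the square of a GFF in $G\setminus\{x\}$ with boundary value $a$ at $x$. Conditioning also on $\Lambda(y)=b^2$ again gives a mixture of $U_+^2$ and $U_-^2$, and the proof is unchanged. It is also unchanged for Brownian motion with a locally bounded non-negative killing rate, that is, for massive loop-soups.
\end{remark}

\begin{remark}
When $a,b\to0$, the second and third inputs vanish and the fourth reduces to a single excursion. This is how the statement for two boundary points of a cluster \cite[Theorem~1]{W} is obtained there from Theorem~\ref{main}.
\end{remark}

\section{Immediate consequences of the construction}\label{consequences}

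\subsection{The disconnected case}
Let $m$ be the total mass of $ab\,\nu_{x,y}$. By \eqref{nonempty}, we have $P[U_+^2\notin\cC]=e^{-2m}$, and conditionally on this event $U_+^2$ has the law of $U_-^2$. These are the known facts that one usually obtains from the reflection principle and the density of $(\Gamma(x),\Gamma(y))$. Here they are outputs of the proof.

\subsection{An explicit switch}
Consider the four inputs of Theorem~\ref{main} without the parity conditioning, and let $N$ be the number of excursions in the fourth. A heuristic discussion in \cite[Section~4.4]{W} indicates that one can pass from even to odd by changing $N$ by just one. Recolouring gives a coupling with this property.

\begin{corollary}
The configuration conditioned on $\{N\text{ is odd}\}$ and the configuration conditioned on $\{N\text{ is even},\ x\leftrightarrow y\}$ can be coupled so that their total occupation fields are equal and their fourth inputs differ by exactly one excursion.
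\end{corollary}

\begin{proof}
When $\cB\cup\cR\neq\emptyset$, change the colour of its first element for some fixed Borel ordering of paths. This is a measure-preserving involution on triples $(U_-,\cB,\cR)$, and it leaves $Y$ unchanged. By \eqref{nonempty}, it exchanges the events $\{|\cR|\text{ is odd}\}$ and $\{|\cR|\text{ is even},\ Y\in\cC\}$.

Take a triple conditioned on the first event, together with its image. For each of the two, let the red excursions be the fourth input, and sample the first three inputs from their conditional law given $X=U_-^2+T_\cB$. Both events depend only on the pair $(U_-^2+T_\cB,\cR)$, so Lemma~\ref{sprinkling} shows that the two configurations have the required laws.
\end{proof}

This coupling resamples the first three inputs given their occupation field. It does not describe how individual loops are rewired, which is the further aim of the peeling procedure outlined in \cite{W}.

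\end{document}
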